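\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\cF{\mathcal F}
\def\cA{\mathcal A}
\def\fp{\mathfrak p}
\def\fP{\mathfrak P}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fl{\mathfrak l}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\ord{\operatorname{ord}}

\begin{document}

\title{Drinfeld modules, Frobenius fields, and endomorphism rings of reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be a rank-$2$ Drinfeld module over $\F_q(T)$, $q$ odd, without complex multiplication, and let $K$ be an imaginary quadratic field. Under a sign condition at infinity, satisfied by one of the four square classes of $j$-invariants, we prove that $K$ is the Frobenius field of $\psi$ at infinitely many primes. In fact, almost every order of $K$ whose conductor is divisible by a fixed polynomial is the endomorphism ring of a reduction of $\psi$. We also prove an upper bound with exponent $3/4$ for these primes, and Deuring's Lifting Theorem in every rank.
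\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve or a Drinfeld module over a global field has, at each good prime, a Frobenius endomorphism. This endomorphism generates a field, and the endomorphism ring of the reduction determines an order in it. The Chebotarev Density Theorem describes the behaviour of Frobenius modulo a fixed ideal. It does not tell us whether a given field or order occurs at all, since in the absence of complex multiplication (CM) the relevant primes have density zero.

Lang and Trotter \cite{LT} conjectured asymptotic formulae for the number of primes at which an elliptic curve over $\mathbb Q$ has a given Frobenius trace, or a given Frobenius field. Elkies \cite{El} proved that the trace $0$ occurs infinitely often. Brown \cite{Br} and David \cite{Da} carried his method over to many Drinfeld modules, and Poonen \cite{Po} found Drinfeld modules for which the conclusion fails. For Frobenius fields the method meets a difficulty: it produces primes at which $K$ acts on the reduction, but these might all be supersingular. Wang \cite{Wa} has recently proved, for certain elliptic curves and fields, an alternative between the two possibilities. For Drinfeld modules, Cojocaru and David \cite{CD} obtained upper bounds, and we know of no lower bound in the literature. The main purpose of this paper is to prove one.

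Let $A=\F_q[T]$, $F=\F_q(T)$ and $F_\infty=\F_q((1/T))$. Except in Theorem \ref{deuring} and its proof, $q$ is odd and $\psi$ is a Drinfeld module given by
$$
\psi_T=T+g\tau+\Delta\tau^2,\qquad g,\Delta\in A,\quad \Delta\neq0,\qquad \End_{\overline F}(\psi)=A .
$$
Here $\tau c=c^q\tau$. The last assumption forces $g\ne0$. Put $j_\psi:=g^{q+1}/\Delta$. For a prime $\fp$ of good reduction, with residue field $\F_\fp$, the ring
$$E_{\psi,\fp}:=\End_{\F_\fp}(\psi\otimes\F_\fp)$$
contains $\pi_\fp:=\tau^{\deg\fp}$. It is an order in the \textbf{Frobenius field} $F(\pi_\fp)$, which is quadratic and \textbf{imaginary}, meaning that $\infty$ does not split in it. Cojocaru and Papikian \cite{CP} showed that $E_{\psi,\fp}$ and $\pi_\fp$ determine the Frobenius class in the division fields of $\psi$, and they counted the primes with $E_{\psi,\fp}=A[\pi_\fp]$. We ask \textit{which fields and which orders occur}.

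Fix an imaginary quadratic field $K=F(\sqrt D)$, with $D\in A$ squarefree, and put
$$
\Pi_\psi(K,n):=\#\{\fp:\ \deg\fp=n,\ F(\pi_\fp)\simeq K\}.
$$
The Lang--Trotter heuristic suggests the order of magnitude $q^{n/2}/n$, for $n$ in suitable residue classes. We say that $(\psi,K)$ satisfies the \textbf{sign condition} if
\begin{equation}\label{sign}
\begin{cases}
Tj_\psi\ \text{ is a square in }F_\infty, &\text{when } q\equiv3\pmod 4,\\
TDj_\psi\ \text{ is a square in }F_\infty, &\text{when } q\equiv1\pmod 4.
\end{cases}
\end{equation}
An element of $F_\infty^\times$ is a square exactly when its degree is even and its leading coefficient is a square. So, for each $K$, the condition selects one of the four classes of $j_\psi$ modulo squares. Our results are the following.

\begin{theorem}\label{fields}
If $(\psi,K)$ satisfies \eqref{sign}, then $K$ is the Frobenius field of $\psi$ at infinitely many primes. More precisely, for all large $x$,
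$$\sum_{n\le x}\Pi_\psi(K,n)\gg_{\psi,K}\frac{x}{\log x}.$$
\end{theorem}

When $q\equiv3\pmod4$ the condition does not involve $K$. For example, \textit{every} imaginary quadratic field is then a Frobenius field of $\psi_T=T+\tau+T\tau^2$ infinitely often. When $q\equiv1\pmod4$, the theorem applies to $\psi_T=T+\tau-T^{q-1}\tau^2$ and every monic squarefree $D$ of odd degree. The adelic Galois representation of this module is surjective \cite{Zy2}, so the theorem does not depend on having a small Galois image.

Theorem \ref{fields} follows from a statement about individual orders. For monic $f\in A$ let $\cO_f:=A[f\sqrt D]$ be the order of conductor $f$, and let $H_f\in A[X]$ be its class polynomial. Denote by $W(f)$ the largest degree in $T$ of a coefficient of $H_f$. This is typically of size $q^{\deg f}\deg f$; see Lemma \ref{height}. Let $N_\psi$ be the product of the monic primes at which $j_\psi$ has odd valuation.

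\begin{theorem}\label{orders}
Assume \eqref{sign} and let $\varepsilon>0$. As $n\to\infty$, all but $o(q^n)$ of the monic multiples $f$ of $N_\psi$ of degree $n$ satisfy
$$
\Bigl|\sum_{\fp:\ E_{\psi,\fp}\simeq\cO_f}\ord_\fp\bigl(H_f(j_\psi)\bigr)\deg\fp\ -\ W(f)\Bigr|<\varepsilon W(f).
$$
In particular, for almost all monic multiples $f$ of $N_\psi$, the order $\cO_f$ is the endomorphism ring of a reduction of $\psi$.
\end{theorem}

In the other direction, we lower the exponent $4/5$ of \cite{CD}.

\begin{theorem}\label{upper}
For every $\psi$ and $K$, whether or not \eqref{sign} holds,
$$\Pi_\psi(K,n)\ll_{\psi,K}q^{3n/4}/\sqrt n.$$
\end{theorem}

The weights in Theorem \ref{orders} are positive for large $n$, because a reduction with endomorphism ring $\cO_f$ lifts to a Drinfeld module with CM by $\cO_f$. Such liftings are constructed in \cite[Thms. 7 and 22]{CP}, in rank $2$ without restriction, and in higher rank when the conductor of the order is prime to the characteristic; see also \cite[\S3.3]{Che}. Our last result removes this hypothesis.

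\begin{theorem}\label{deuring}
Let $A$ be the ring of functions regular away from one place of an arbitrary global function field. Let $\psi_0$ be a Drinfeld $A$-module of any rank over a finite field $k$, and let $\cO\subseteq\End_k(\psi_0)$ be a commutative $A$-subalgebra. Then $\psi_0$, with the action of $\cO$, lifts to a CM Drinfeld module over a discrete valuation ring with residue field $k$ and with fraction field of $A$-characteristic $0$.
\end{theorem}

Our results fall short of the Lang--Trotter conjecture in two respects. The lower bound is far below the expected size, and we do not prove infinitude when \eqref{sign} fails.

The proof of Theorem \ref{orders} studies the prime factors of $H_f(j_\psi)$, as in \cite{El}. Its central step is a reciprocity argument showing that, under \eqref{sign}, at a supersingular prime $j_\psi$ cannot be close to exactly one root of $H_f$. This is in the spirit of the obstructions of Serre \cite{Se} and Poonen \cite{Po}. A second root forces the prime to be small, by an inequality of the type proved by Kaneko \cite{Ka}, and on average over $f$ such primes contribute little. The comparison of a global height with local terms along an isogeny class follows Charles \cite{Cha}, and the use of lattice counts on average follows \cite{SSTT}. Theorem \ref{upper} combines the mixed Galois representation of \cite{CD} with the passage to a Borel subgroup of \cite{MMS}. Theorem \ref{deuring} adds a Frobenius twist to the argument of \cite{CP}.

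\section{Singular moduli and a reciprocity obstruction}

\subsection{Preliminaries}\label{prelim}

Logarithms are to the base $q$. We normalize $|a|=|a|_\infty:=q^{\deg a}$ and $|a|_\fp:=q^{-\ord_\fp(a)\deg\fp}$, and write $|\fp|:=q^{\deg\fp}$. For each place $v$ we fix an embedding $\overline F\subset\overline F_v$ and extend $|\cdot|_v$. We use the following known facts.

\begin{itemize}
\item If $\fp=pA$ with $p$ monic and $p\nmid\Delta$, then $\pi_\fp$ has characteristic polynomial
\begin{equation}\label{charpoly}
X^2+a_\fp X+u_\fp p,\qquad u_\fp=(-1)^{\deg p}\,\mathrm N_{\F_\fp/\F_q}(\Delta)^{-1};
\end{equation}
see \cite{Ge} or \cite[\S2.1]{CP}.

\item The geometric endomorphism algebra of $\psi\otimes\F_\fp$ is $F(\pi_\fp)$ if $\fp$ is ordinary. It is the quaternion algebra ramified at $\fp$ and $\infty$ if $\fp$ is supersingular, and in that case $a_\fp=0$. There are $O_\psi(q^{3n/4})$ primes of degree $n$ with $a_\fp=0$; see \cite{CD} or \cite[\S1.5]{Zy1}. Hence
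\begin{equation}\label{sparse}
\sum_{\fp\ \mathrm{supersingular}}\frac{\deg\fp}{|\fp|}<\infty .
\end{equation}

\item Let $J_f$ be the set of $j$-invariants of rank-$2$ Drinfeld modules over $\overline F$ with endomorphism ring $\cO_f$. Its elements correspond to the homothety classes of invertible $\cO_f$-lattices in $K$. They are separable and integral over $A$, they are unramified at the primes not dividing $Df$, and $H_f=\prod_{\alpha\in J_f}(X-\alpha)$. See \cite{Ha} and \cite[\S2]{AABP}. Since $\psi$ has no CM, $H_f(j_\psi)\ne0$.

\item An isogeny between Drinfeld modules with integral coefficients and unit leading coefficients has integral coefficients. Reduction identifies Tate modules away from the residue characteristic.
\end{itemize}

Write $\cO_K=\cO_1$ and fix representatives $\fb\supseteq\cO_K$ for its ideal classes. If $\fa$ is an invertible $\cO_f$-lattice, we may scale it so that $\fa\cO_K=f^{-1}\fb$ for one of these. Thus each $\alpha\in J_f$ is the invariant of a lattice $\fa_\alpha$ with
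\begin{equation}\label{lattice}
\cO_K\subseteq\fb\subseteq\fa_\alpha\subseteq f^{-1}\fb,\qquad \fa_\alpha/\fb\simeq f^{-1}\fb/\fa_\alpha\simeq A/fA .
\end{equation}

Put $\kappa(f):=\prod_{\fp\mid f}(1+2/|\fp|)$. Expanding the product shows that $\kappa$ has bounded mean value on the monic polynomials of degree $n$.

\begin{lemma}\label{height}
For monic $f$ of degree $n\ge1$ we have
$$
\#J_f\ll_K \kappa(f)q^n,\qquad \kappa(f)^{-1}nq^n\ll_K W(f)\ll_K\kappa(f)nq^n .
$$
\end{lemma}

\begin{proof}
The class number formula for orders gives $\#J_f\le \#J_1\cdot|f|\prod_{\fp\mid f}(1+1/|\fp|)$, which is the first bound. By Gauss's lemma and integrality,
$$W(f)=\sum_{\alpha\in J_f}\log^+|\alpha|_\infty=\sum_{\alpha\in J_f}h(\alpha),$$
where $h$ is the absolute Weil height. An isogeny whose kernel is killed by $N\in A$ changes the height of the $j$-invariant by $O_q(1+\deg N)$; see \cite[Thm. 3.1]{BPR}. By \eqref{lattice}, $h(\alpha)\ll n$, and the upper bound follows.

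For the lower bound, let $\mathcal N$ be the set of monic squarefree $a$ of degree less than $n$ whose prime factors all split in $K$. Let $\omega(a)$ be the number of these factors. If $a\in\mathcal N$ is prime to $f$, there are $2^{\omega(a)}$ polynomials $b$ with $|b|<|a|$ and $b^2\equiv Df^2\pmod a$. For each of them put $z=(b+f\sqrt D)/a$. Then $A+Az$ is an invertible $\cO_f$-lattice, and
$$|z|=|z|_i=|f\sqrt D|/|a|>1,\qquad\text{where } |z|_i:=\inf_{y\in F_\infty}|z-y|.$$
The shortest non-zero vectors of $A+Az$ are the elements of $\F_q^\times$. So two such lattices are homothetic only if they are equal, and then the pairs $(a,b)$ are equal. Moreover $\log|j(z)|\ge q|z|$, by \cite[Thm. 2.8.2]{Br} or \cite[\S5.2]{BPR}. Therefore
$$
W(f)\ \ge\ q^n\sum_{\substack{a\in\mathcal N\\ (a,f)=1}}\frac{2^{\omega(a)}}{|a|}\ \ge\ \frac{q^n}{\kappa(f)}\sum_{a\in\mathcal N}\frac{2^{\omega(a)}}{|a|}.
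$$
The last sum is $\gg n$. Indeed, the sum of $[\cO_K:\mathfrak c]^{-1}$ over the ideals $\mathfrak c$ of index less than $q^n$ is $\gg n$. Each such ideal is the product of an ideal with norm in $\mathcal N$ and an ideal whose norm is squarefull away from $D$, and the sum over all ideals of the second kind converges.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{obstruction}
Assume \eqref{sign}. Let $f$ be a monic multiple of $N_\psi$, and let $\fp\nmid g\Delta Df$ be inert in $K$. Then no $\alpha\in J_f$ with $|\alpha-j_\psi|_\fp<1$ lies in the completion $F_\fp$.
\end{proposition}

\begin{proof}
Suppose that $\alpha\in F_\fp$, and define a Drinfeld module over $F_\fp$ by
$$\phi_T:=T+g\tau+g^{q+1}\alpha^{-1}\tau^2 .$$
Its invariant is $\alpha$ and its reduction is $\psi\otimes\F_\fp$. Let $e$ be its endomorphism with constant term $f\sqrt D$. An endomorphism of $\phi$ is determined by its constant term. Hence $e$ is defined over the unramified quadratic extension $F_\fp(\sqrt D)$, whose non-trivial automorphism sends $e$ to $-e$. After reduction this says that
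$$\pi_\fp\,\bar e=-\bar e\,\pi_\fp .$$
So $\pi_\fp$ is conjugate to $-\pi_\fp$, and $a_\fp=0$. By \eqref{charpoly},
$$y:=\pi_\fp^2=-u_\fp p\in A .$$

Let $\ell$ be a prime dividing $Df$. The $\ell$-torsion of $\phi$, and hence of its reduction, is free of rank one over $\cO_f/\ell\cO_f$. Since $e\notin\ell\cO_f$ and $e^2=Df^2$, the map $\bar e$ acts on it as a non-zero nilpotent. Its kernel is a line over $A/\ell A$, which $\pi_\fp$ preserves. If $c$ is the eigenvalue of $\pi_\fp$ on this line, then $y\equiv c^2\pmod\ell$. As $y$ is a unit at $\ell$, we conclude that
\begin{equation}\label{square}
y\ \text{ is a square in }F_\ell\ \text{ for every }\ell\mid Df .
\end{equation}

We now use the quadratic Hilbert symbols $(\cdot,\cdot)_v$. Since $q+1$ is even, $\Delta$ and $j_\psi$ agree modulo squares. Every prime at which $D$ or $\Delta$ has odd valuation therefore divides $Df$. By \eqref{square}, both $(D,y)_v$ and $(\Delta,y)_v$ are trivial for $v\ne\fp,\infty$. Let $\chi$ be the quadratic character of $\F_q^\times$, and put $d=\deg p$. Hilbert reciprocity and \eqref{charpoly} give
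$$
(D,y)_\infty=(D,y)_\fp=-1,\qquad
(\Delta,y)_\infty=(\Delta,y)_\fp=\chi\bigl(\mathrm N_{\F_\fp/\F_q}(\Delta)\bigr)=\chi\bigl((-1)^du_\fp\bigr).
$$
The polynomial $y$ has degree $d$ and leading coefficient $-u_\fp$, so the formula for the tame symbol gives
$$(T,y)_\infty=\chi\bigl((-1)^{d+1}u_\fp\bigr).$$
Multiplying, we obtain
$$
(Tj_\psi,y)_\infty=\chi(-1),\qquad (TDj_\psi,y)_\infty=-\chi(-1).
$$
The first symbol is $-1$ if $q\equiv3\pmod4$, and the second is $-1$ if $q\equiv1\pmod4$. In both cases this contradicts \eqref{sign}.
\end{proof}

\section{Prescribed endomorphism rings: Proof of Theorem \ref{fields} and Theorem \ref{orders}}

\subsection{Counting isogenies}

Fix a finite place $v$ and a real number $0<\rho<1$. Let $V$ be the valuation ring of $\overline F_v$, and put
$$R:=V/\{c\in V:\ |c|_v\le\rho\}.$$
This is a local ring; let $k$ be its residue field. We call a Drinfeld module over $V$ or $R$ \textbf{normalized} if $T$ acts by $T+\gamma\tau+\tau^2$ for some $\gamma$.

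Let $u\ne0$ be a morphism of normalized modules over $R$. Its leading coefficient $c$ satisfies $c=c^{q^2}$, so it is a unit. Thus reduction to $k$ is injective on morphisms and preserves
$$\|u\|:=q^{\deg_\tau u}.$$
This function is ultrametric and multiplicative, and $\|au\|=|a|^2\|u\|$ for $a\in A$.

From now on $\phi$ denotes a normalized module over $V$ corresponding to the lattice $\cO_K$. If $\phi'$ is normalized over $R$, then $\Hom_R(\phi,\phi')$ is a free $A$-module of rank at most $4$. It lies in the right $K$-vector space $\Hom_k(\phi,\phi')\otimes_AF$.

\begin{lemma}\label{count}
Suppose that $\{u\in\Hom_R(\phi,\phi'):\ \|u\|\le Y\}$ contains two elements that are linearly independent over $K$. Then this set has at most $q^4|D|\,\rho Y^2$ elements.
\end{lemma}

\begin{proof}
We first show that any two $K$-independent morphisms $u,u'$ satisfy
\begin{equation}\label{kaneko}
|D|\,\|u\|\,\|u'\|\ge\rho^{-1}.
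\end{equation}
For a normalized module, let a variable $t$ act on $R\{\tau\}$ through right multiplication by $T+\gamma\tau+\tau^2$. The result is a free $R[t]$-module with basis $1,\tau$. Left multiplication by $\tau$ is semilinear, with matrix
$$\Phi=\begin{pmatrix}0&1\\ t-T&-\gamma\end{pmatrix}.$$
Acting by right multiplication, morphisms $u$ from the module with matrix $\Phi$ to the module with matrix $\Phi'$ correspond bijectively to the $U\in M_2(R[t])$ with
$$U^{(q)}\Phi=\Phi'U .$$
Here $U^{(q)}$ is obtained by raising all coefficients to the $q$-th power. This relation has three consequences.
\begin{itemize}
\item[(a)] Comparing first rows shows that $U$ is upper triangular modulo $t-T$.
\item[(b)] Since $\det\Phi=\det\Phi'=T-t$ is not a zero divisor, $(\det U)^{(q)}=\det U$. As $R$ is local, $\det U\in\F_q[t]$. If $u\ne0$, then $\deg_t\det U=\deg_\tau u$, both being the dimension of $k\{\tau\}/k\{\tau\}u$.
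\item[(c)] The adjugate of $U$ defines a morphism $\hat u$ in the opposite direction. We have $\|\hat u\|=\|u\|$, and $u\hat u$ is multiplication by $(\det U)(T)\in A$.
\end{itemize}
Let $e=\sqrt D\in\End(\phi)$, so that $\|e\|=|D|$, and put
$$z:=e\,\hat uu'-\hat uu'\,e\in\End_R(\phi).$$
The field $K$ is its own centralizer in $\End_k(\phi)\otimes_AF$. If $z=0$, then $\hat uu'\in K$ and hence $u'\in uK$. So $z\neq0$. By (a), the matrix $Z$ of $z$ is strictly upper triangular modulo $t-T$. By (b), $a:=(\det Z)(T)$ is then a non-zero element of $A$ which vanishes in $R$. Consequently
$$\rho^{-1}\le|a|_v^{-1}\le|a|=\|z\|\le|D|\,\|u\|\,\|u'\|,$$
which proves \eqref{kaneko}.

Now choose an $A$-basis $u_1,\dots,u_4$ of $\Hom_R(\phi,\phi')$ realizing the successive minima. It satisfies $\|\sum a_iu_i\|=\max|a_i|^2\|u_i\|$. Put $\mu=\|u_1\|$, and let $\mu'$ be the least norm of an element outside $u_1K$. Then $\mu,\mu'\le Y$, while $\|u_2\|\ge\mu$ and $\|u_3\|,\|u_4\|\ge\mu'$. So there are at most $q^4(Y/\mu)(Y/\mu')$ elements of norm at most $Y$. By \eqref{kaneko}, $\mu\mu'\ge(|D|\rho)^{-1}$.
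\end{proof}

We apply the lemma to singular moduli close to $j_\psi$. Assume $j_\psi\in V$, choose $\gamma_0$ with $\gamma_0^{q+1}=j_\psi$, and let $\phi'_T=T+\gamma_0\tau+\tau^2$. Let $\alpha\in J_f$, and suppose that
\begin{equation}\label{close}
|\alpha-j_\psi|_v\le\rho^{q+1},\qquad\text{or that}\qquad |j_\psi|_v=1\ \text{ and }\ |\alpha-j_\psi|_v\le\rho .
\end{equation}
We have $j_\psi-\alpha=\prod(\gamma_0-\gamma)$, the product being over the roots of $X^{q+1}-\alpha$. In the second case of \eqref{close} these roots are distinct in $k$. In either case some root satisfies $|\gamma-\gamma_0|_v\le\rho$. So $\alpha$ is the invariant of a normalized module over $V$ which becomes equal to $\phi'$ over $R$. The inclusion $\cO_K\subseteq\fa_\alpha$ of \eqref{lattice} defines an isogeny from $\phi$ to this module, and hence an element
$$u_\alpha\in\Hom_R(\phi,\phi'),\qquad \|u_\alpha\|=[\fa_\alpha:\cO_K]\ll_K|f| .$$

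\begin{lemma}\label{dependent}
Suppose that $\alpha\in J_f$ and $\alpha'\in J_{f'}$ satisfy \eqref{close}, and that $u_{\alpha'}=u_\alpha\xi$ with $\xi\in K^\times$. Then the lattices $\fa_\alpha$ and $\xi\fa_{\alpha'}$ agree at every prime other than $v$. In particular:
\begin{itemize}
\item[(i)] if $\deg f=\deg f'$, then $f=f'$;
\item[(ii)] if $v$ is inert in $K$ and $v\nmid ff'$, then $\alpha=\alpha'$.
\end{itemize}
\end{lemma}

\begin{proof}
For $\ell\ne v$, identify the $\ell$-adic Tate module of $\phi\otimes k$ with $\cO_K\otimes A_\ell$. Then $\fa_\alpha\otimes A_\ell$ is the inverse image in $K\otimes F_\ell$, under $u_\alpha$, of the Tate module of $\phi'\otimes k$. This gives the first assertion. It follows that $f$ and $f'$ agree away from $v$, which implies (i). In case (ii), both lattices are at $v$ fractional ideals of a discrete valuation ring whose maximal ideal is generated by $v$. So they differ by a power of the monic generator of $v$, and are homothetic.
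\end{proof}

\subsection{Local contributions}

Let $S$ be a finite set of primes containing those that divide $g\Delta D$, and let $C\ge1$. Denote by $\cF_n$ the set of monic multiples $f$ of $N_\psi$ of degree $n$ such that
\begin{itemize}
\item $\kappa(f)\le C$, and $\ord_v(f)\le C$ for every $v\in S$;
\item no supersingular prime outside $S$ divides $f$.
\end{itemize}
Implied constants may now depend on $\psi$, $K$, $S$ and $C$. Put $\cA_n:=\bigcup_{f\in\cF_n}J_f$. By Lemma \ref{height}, $\#\cA_n\ll q^{2n}$. For a place $v$ and a real number $s>0$, define
$$
\Lambda_v(f):=\sum_{\alpha\in J_f}\log^+\frac1{|\alpha-j_\psi|_v},\qquad
B_v(s):=\{\alpha\in\cA_n:\ |\alpha-j_\psi|_v\le q^{-s}\}.
$$
These are related by
\begin{equation}\label{integral}
\Lambda_v(f)=\int_0^\infty\#\bigl(B_v(s)\cap J_f\bigr)\,ds .
\end{equation}

\begin{proposition}\label{fixed}
Let $v\in S\cup\{\infty\}$. After $O(1)$ elements are omitted from $\cF_n$, we have $\sum_f\Lambda_v(f)\ll q^{2n}$.
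\end{proposition}

\begin{proof}
First let $v\in S$. If $|j_\psi|_v>1$, then $\Lambda_v(f)=0$. Otherwise take $\rho=q^{-s/(q+1)}$, so that $u_\alpha$ is defined for all $\alpha\in B_v(s)$.

The map $\alpha\mapsto u_\alpha$ has fibres of bounded size. Indeed, $u_\alpha$ determines $\fa_\alpha$ away from $v$, by Lemma \ref{dependent}. At $v$ this lattice contains $\cO_K$ with bounded index, by \eqref{lattice} and the bound on $\ord_v(f)$.

If $B_v(s)$ meets two different sets $J_f$, then Lemma \ref{dependent}(i) supplies two $K$-independent morphisms of norm $O(q^n)$. Lemma \ref{count} then gives
$$\#B_v(s)\ll q^{2n-s/(q+1)}.$$
The sets $B_v(s)$ are nested, so all the remaining ones lie in a single $J_f$. We omit that $f$ and apply \eqref{integral}.

Now let $v=\infty$. Choose $z_0$ in the Drinfeld upper half-plane with $j(z_0)=j_\psi$. The function $j$ is rigid analytic and non-constant near $z_0$. So there are $\delta,s_0>0$ such that, for $s\ge s_0$, each $\alpha\in B_\infty(s)$ has the form $j(z)$ with
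$$|z-z_0|\le q^{-\delta s}<|z_0|_i .$$
Here $z\in K$ and $|z|_i=|z_0|_i$. By \eqref{lattice}, there is $w\in K^\times$ such that $w(A+Az)$ is a sublattice of $\cO_K$ of index $O(q^n)$. This index equals $|w|^2|z|_i/|\sqrt D|$, and so $|w|^2\ll q^n$.

Non-zero elements of $\cO_K$ have absolute value at least $1$. For two distinct such points we therefore have
$$|z-z'|=\frac{|(wz)w'-(w'z')w|}{|ww'|}\gg q^{-n}.$$
Since $[K_\infty:F_\infty]=2$, it follows that
$$\#B_\infty(s)\ll1+q^{2n-2\delta s}.$$
For $s<s_0$ this bound holds trivially. We omit the $O(1)$ conductors that occur in $B_\infty(n/\delta)$, and integrate over $0<s\le n/\delta$.
\end{proof}

\begin{proposition}\label{supersingular}
Assume \eqref{sign}. Then
$$\sum_{f\in\cF_n}\ \sum_{\substack{\fp\notin S\\ \fp\ \mathrm{supersingular}}}\Lambda_\fp(f)\ll q^{2n}.$$
\end{proposition}

\begin{proof}
Let $\fp\notin S$ be supersingular. It divides no $f\in\cF_n$, so the elements of $\cA_n$ are unramified at $\fp$. Writing $B_m:=B_\fp(m\deg\fp)$, we get
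$$\sum_{f\in\cF_n}\Lambda_\fp(f)=\deg\fp\sum_{m\ge1}\#B_m .$$
Suppose that $B_m$ is not empty. Then $K$ embeds into a quaternion algebra ramified at $\fp$. As $\fp\nmid D$, the prime $\fp$ is inert in $K$. The set $B_m$ is stable under the absolute Galois group of $F_\fp$, and it has no fixed point by Proposition \ref{obstruction}. Hence $\#B_m\ge2$.

Since $j_\psi$ is a unit at $\fp$, we may take $\rho=|\fp|^{-m}$ in \eqref{close}. By Lemma \ref{dependent}(ii), the $u_\alpha$ with $\alpha\in B_m$ are pairwise independent over $K$. Lemma \ref{count} now gives
$$\#B_m\ll q^{2n}|\fp|^{-m},$$
with a constant independent of $\fp$ and $m$. We sum over $m$, and then over $\fp$ using \eqref{sparse}.
\end{proof}

\subsection{Proof of Theorem \ref{orders}}

Let $\eta>0$. By \eqref{sparse} we can choose $S$ so that $\sum1/|\fp|<\eta$, the sum being over the supersingular primes outside $S$. Since $\kappa$ has bounded mean, we can then choose $C$ so that $\cF_n$ contains all but $2\eta q^n$ of the monic multiples of $N_\psi$ of degree $n$. For $f\in\cF_n$, Lemma \ref{height} gives
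\begin{equation}\label{size}
\#J_f\ll q^n,\qquad W(f)\asymp nq^n .
\end{equation}

For each place $v$ and each $\alpha\in J_f$ we have
$$\log|\alpha-j_\psi|_v=\log^+|\alpha|_v-\log^+\frac1{|\alpha-j_\psi|_v}+O\bigl(\log^+|j_\psi|_v\bigr).$$
For $\fp\notin S$ we have $\Lambda_\fp(f)=\ord_\fp(H_f(j_\psi))\deg\fp$. The product formula for $H_f(j_\psi)$ therefore reads
$$
\sum_{\fp\notin S}\Lambda_\fp(f)=W(f)-\sum_{v\in S\cup\{\infty\}}\Lambda_v(f)+O(q^n).
$$
By Propositions \ref{fixed} and \ref{supersingular} and Markov's inequality, all but $O(q^n/\sqrt n)$ elements of $\cF_n$ satisfy
\begin{equation}\label{ordinary}
\sum_{\substack{\fp\notin S\\ \fp\ \mathrm{ordinary}}}\ord_\fp\bigl(H_f(j_\psi)\bigr)\deg\fp=W(f)+O(\sqrt n\,q^n).
\end{equation}

It remains to identify the primes in this sum. Let $\fp\notin S$ be ordinary and divide $H_f(j_\psi)$. Over $\overline\F_\fp$, the module $\psi\otimes\F_\fp$ is the reduction of a module with CM by $\cO_f$. Its geometric endomorphism ring is commutative and contains $\pi_\fp$, so it equals $E_{\psi,\fp}$. Hence $E_{\psi,\fp}\simeq\cO_{f_\fp}$ for some monic $f_\fp\mid f$.

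For $\ell\ne\fp$, the $\ell$-adic Tate module is free of rank one over $\cO_f\otimes A_\ell$ and is stable under $E_{\psi,\fp}$. So $f=f_\fp p^m$ for some $m\ge0$, where $p$ is the monic generator of $\fp$. If $m>0$, then $\deg\fp\le n$, and $f$ is determined by $\fp$ and $n$. This happens for only $O(q^n/n)$ conductors of degree $n$. For all other $f$, every prime contributing to \eqref{ordinary} has $E_{\psi,\fp}\simeq\cO_f$.

Conversely, for large $n$ a prime with $E_{\psi,\fp}\simeq\cO_f$ lies outside $S$. It is ordinary, since a supersingular prime ramifies in its Frobenius field. Thus the left side of \eqref{ordinary} is the sum in the theorem. By \eqref{size}, the required inequality holds for all but $2\eta q^n+o(q^n)$ conductors. Since $\eta$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem \ref{fields}}

Take $\eta=1/(4|N_\psi|)$ above. For large $n$ we obtain $\gg q^n$ conductors $f\in\cF_n$ for which the sum in Theorem \ref{orders} is positive and is $O(nq^n)$. Each of them gives a prime of degree $O(nq^n)$ with $E_{\psi,\fp}\simeq\cO_f$, and so with Frobenius field $K$. Different conductors give different primes. Choose $n$ as large as possible so that this bound on the degree is at most $x$. Then $q^n\gg x/\log x$. \qed

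\subsection{Remarks}

(i) The sign condition is used only in Proposition \ref{obstruction}, and that proposition needs such a condition. Its proof does not use the absence of CM, so it can be tested on $j=-T(1-T^{q-1})^{q+1}$. This is the singular modulus of conductor $T$ for $K=\F_{q^2}(T)$, and it lies in every $F_\fp$. Here $Tj\equiv-1$ modulo squares and $D$ is a non-square constant, so \eqref{sign} fails for every odd $q$, as it must.

(ii) The lower bound in Theorem \ref{fields} is weak because we bound the degree of a prime factor of $H_f(j_\psi)$ only by the height of $H_f(j_\psi)$. In the Lang--Trotter heuristic, most primes of a given degree with Frobenius field $K$ have $\deg\fp$ close to $2\deg f$.

\section{An upper bound for Frobenius fields: Proof of Theorem \ref{upper}}

\subsection{Preliminaries}

Let $H$ be the Hilbert class field of $\cO_K$, with absolute Galois group $G_H$, and let $\varphi$ be a Drinfeld $\cO_K$-module of rank one over $H$; see \cite{Ha}. Let $\ell$ be a prime of $A$ of large degree which splits in $K$ as $\fl\bar\fl$. By the open image theorem \cite{PR}, $G_H$ maps onto $\mathrm{Aut}(\psi[\ell])=\mathrm{GL}_2(\F_\ell)$. Its closed commutator subgroup $G'$ therefore maps onto $\mathrm{SL}_2(\F_\ell)$.

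Fix a line in $\psi[\ell]$, and let $L/H$ be its field of definition, of degree $|\ell|+1$. Let $\chi_1,\chi_2,\eta_1,\eta_2:G_L\to\F_\ell^\times$ describe the action on the line, on the quotient by the line, on $\varphi[\fl]$ and on $\varphi[\bar\fl]$, respectively. Let $M/L$ be the cyclic extension cut out by
$$\vartheta:=\bigl(\chi_1\chi_2^{-1}\eta_1^{-1}\eta_2\bigr)^{q^2-1}.$$

\begin{lemma}\label{cover}
We have $[M:L]\asymp|\ell|$. The constant field of $M$ has bounded degree, and the genus of $M$ is $O(|\ell|^2\deg\ell)$.
\end{lemma}

\begin{proof}
The group $G'$ fixes all constants and is transitive on lines, so $L$ and $H$ have the same constant field. The characters $\eta_i$ extend to $G_H$, so they are trivial on $G'$. Hence $\vartheta(G'\cap G_L)$ contains all $2(q^2-1)$-th powers in $\F_\ell^\times$. This proves the first two claims.

For a finite separable extension $E/F$, let $d(E)$ be the degree of its discriminant divisor divided by $[E:F]$. This quantity does not decrease in towers, and $d(EE')\le d(E)+d(E')$. Gardeyn's bound \cite{Ga}, recalled in \cite[Thm. 15]{CP}, gives $d(F(\psi[\ell]))\ll\deg\ell$. Hence $d(L)\ll\deg\ell$. The extension $M/L$ is tame, and it is unramified outside $\ell$ and a fixed finite set of places of $F$. So $d(M)\ll\deg\ell$, and the Riemann--Hurwitz formula gives the last claim.
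\end{proof}

\subsection{Proof of Theorem \ref{upper}}

Let $\fp\ne\ell A$ be counted by $\Pi_\psi(K,n)$, with $n$ large, and view $\pi=\pi_\fp$ in $\cO_K$. Its norm generates $\fp$, so $\pi\cO_K$ is a prime of degree $n$. Being principal, this prime splits completely in $H$. At a prime $\fP$ of $H$ above it, the Frobenius endomorphism of $\varphi$ is a generator of $\pi\cO_K$. It thus equals $\zeta\pi$, with $\zeta^{q^2-1}=1$.

A Frobenius element $\sigma\in G_H$ at $\fP$ has eigenvalues $\pi\bmod\fl$ and $\pi\bmod\bar\fl$ on $\psi[\ell]$. After conjugation in $G_H$, we may assume that it acts on the chosen line through $\pi\bmod\fl$. Then $\sigma\in G_L$ and $\vartheta(\sigma)=1$. So $L$ has a place of degree $n$ above $\fp$ which splits completely in $M$.

Applying Weil's bound to $M$, and using Lemma \ref{cover}, we find
$$n\,|\ell|\,\Pi_\psi(K,n)\ll q^n+|\ell|^2(\deg\ell)\,q^{n/2}.$$
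Split primes exist in every large even degree, so we may take $|\ell|\asymp q^{n/4}/\sqrt n$. The theorem follows. \qed

\section{CM-liftings in every rank: Proof of Theorem \ref{deuring}}

\subsection{Preliminaries}

Here $q$ and $A$ are arbitrary, $F$ is the fraction field of $A$, and $r$ is the rank of $\psi_0$. A Drinfeld module of rank $r$ in $A$-characteristic $0$ has \textbf{CM} if its endomorphism algebra is a field of degree $r$ over $F$.

Choose a maximal subfield $L$ of the division algebra $\End_k(\psi_0)\otimes_AF$ containing $\cO$. We may enlarge $\cO$ to $L\cap\End_k(\psi_0)$. Let $B$ be the integral closure of $A$ in $L$. We need three standard facts, all of which are used in \cite[\S5.2]{CP}.
\begin{itemize}
\item[(i)] The field $L$ has degree $r$ over $F$ and has a single place above $\infty$.
\item[(ii)] There are a Drinfeld $B$-module $\phi_0$ of rank one over $k$ and an $\cO$-linear isogeny $i:\phi_0\to\psi_0$ over $k$; see \cite[Prop. 3.2]{Ha} or \cite[Prop. 4.7.19]{Go}.
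\item[(iii)] Let a Drinfeld $B$-module of rank one over $k$ have characteristic $\fP$. It has no non-zero $\fP$-torsion points over $\bar k$. It lifts to the unramified extension of the completion $B_\fP$ with residue field $k$; see \cite[\S5]{Dr} and \cite[\S3.1]{Le}.
\end{itemize}

\subsection{Proof of Theorem \ref{deuring}}

Write $i=i'\tau^m$, with $i'\in k\{\tau\}$ separable. Let $\phi_0'$ be obtained by raising the coefficients of $\phi_0$ to the power $q^m$. This is again a Drinfeld $B$-module of rank one over $k$, and $i':\phi_0'\to\psi_0$ is $\cO$-linear. Since $i'$ is separable, the structure map $B\to k$ of $\phi_0'$ extends that of $\psi_0$. We may therefore assume that $i$ is separable.

Lift $\phi_0$ to a Drinfeld $B$-module $\phi$ over the complete discrete valuation ring $R\supset k$ given by (iii). The kernel $G\subset\bar k$ of $i$ is a finite $\cO$-module which is stable under the Galois group of $k$. The finite $B$-module it generates has no $\fP$-torsion, so $G$ is killed by some $b\in B\setminus\fP$.

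The polynomial $\phi_b(X)$ has unit leading coefficient and unit linear coefficient. Its roots thus lie in an unramified extension of $R$, and reduction maps them bijectively onto $\phi_0[b]$. Let $\widetilde G$ be the preimage of $G$. It is stable under $\cO$ and under the Galois group. If $c\in k^\times$ is the leading coefficient of $i$, then
$$\tilde\imath(X):=c\prod_{y\in\widetilde G}(X-y)$$
defines an element of $R\{\tau\}$ which reduces to $i$.

For $a\in\cO$, the polynomial $\tilde\imath\,\phi_a$ vanishes on $\widetilde G$. As $c$ is a unit, right division gives a unique $\psi_a\in R\{\tau\}$ with
$$\tilde\imath\,\phi_a=\psi_a\,\tilde\imath .$$
The map $a\mapsto\psi_a$ is a ring homomorphism which reduces to the given action of $\cO$ on $\psi_0$. For $a\ne0$, the element $\psi_a$ has constant term $a$, unit leading coefficient, and the same degree as $\phi_a$. Restricting to $A$, we obtain a Drinfeld module of rank $r$ over $R$ which lifts $\psi_0$ and on which $\cO$ acts. It has CM because $[L:F]=r$. \qed

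\end{document}
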